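\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\zd}{{\mathbb{Z}^D}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Imma}{\mathrm{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\entropy}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}
\begin{frontmatter}

\title{An Abelianization Theorem for Group Cellular Automata and its Failure for Group Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

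\begin{abstract}
We prove that every group cellular automaton, on any finite group $G$ and in any dimension, has an iterate which is conjugate by a block code to an additive cellular automaton on an abelian group of order $|G|$. The exponent depends only on $G$, and the conjugacy is computable. For surjective automata no recoding is needed: one abelian operation on the set $G$ makes the iterates of all of them additive. For transitive automata no iterate is needed to obtain a topological conjugacy. Hence every property invariant under conjugacy and iteration reduces to the abelian case. We also give an explicit algebraic form for surjective local rules, from which the main dynamical properties can be read.

We then show that the theorem does not extend from full shifts to group shifts. In every dimension $D\geq2$ there is a mixing group shift which is not conjugate to any abelian group shift, in contrast with Kitchens' theorem in dimension one. For $D\geq4$ there is one which is a factor of a full shift and keeps this property on every sublattice of finite index.
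\end{abstract}

\end{frontmatter}

\section{Introduction}

A Cellular Automaton (CA) updates all the cells of a lattice at once, by applying the same finite rule around each of them. Although the rule is finite, little about the long-term behavior can be extracted from it in general. Sensitivity and transitivity are undecidable~\cite{Luk}, and topological entropy is uncomputable~\cite{HKC}.

Additive CA are the classical exception. Their alphabet is a finite abelian group and their global map is an endomorphism, so they can be studied through matrices of Laurent polynomials~\cite{Kari,DFGM}. Group CA (GCA) are obtained by allowing the alphabet to be any finite group.

The non-abelian case has so far been treated one property at a time. B\'eaur and Kari~\cite{BK} decided injectivity, surjectivity, nilpotency and sensitivity, also for GCA acting on group shifts. Special families of groups were studied in~\cite{DFM}. Castronuovo, Dennunzio and Margara~\cite{CDM} cut a GCA into pieces along invariant normal subgroups, and determined how several properties pass to the pieces. Later works settled expansivity~\cite{CDMexp}, transitivity~\cite{CDMtr}, strong transitivity~\cite{CDMst} and entropy~\cite{CDKM}.

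Cutting a GCA into pieces forgets how they interact, so each new property requires a new argument. Two basic problems remain. The first is whether non-abelian groups produce any dynamics that abelian groups do not. The second, raised in the conclusion of~\cite{CDM}, is to find a workable algebraic description of non-abelian local rules.

In this paper we solve both problems by replacing the whole automaton with an additive one.
\begin{itemize}
\item[--] Every GCA on $G$ has an iterate which is conjugate, by a computable block code, to an additive CA on a group of order $|G|$ (Theorem~\ref{main}). The iterate cannot be avoided in this statement (Example~\ref{s3}).
\item[--] Modulo the center of $G$, a surjective GCA only permutes and shifts the indecomposable non-abelian direct factors of $G$ (Theorem~\ref{form}). In dimension one, injectivity, equicontinuity, transitivity and entropy are read from these shifts and from one additive CA on the abelian direct factor (Corollary~\ref{criteria}).
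\item[--] Every transitive GCA is itself topologically conjugate to an additive CA (Theorem~\ref{noiterate}).
\end{itemize}
The closest earlier statement is in~\cite{CDM}: on a product of isomorphic non-abelian simple groups, a surjective GCA has an iterate which is a product of shifts. Putting an abelian operation on a non-abelian group is an old idea of Baer and Lazard, who work with nilpotent groups under restrictions on the primes. We make no assumption on $G$.

It is natural to expect the same collapse for group shifts. In dimension one, Kitchens~\cite{Kit} proved that every mixing group shift is conjugate to a full shift, hence to an abelian group shift. In higher dimensions, Boyle and Schraudner~\cite{BS} proved that every group shift factors onto a full shift of the same entropy (see~\cite[Section~17]{Boyle} for open problems in this area). To our knowledge, it was not known whether non-abelian groups give new conjugacy classes of mixing shifts. We prove that they do, in every dimension $D\geq2$ (Theorem~\ref{dim2}). For $D\geq4$ this remains true after passing to any sublattice of finite index, which is the analogue of taking an iterate (Theorem~\ref{dim4}).

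Section~\ref{groups} proves two lemmas on finite groups, and Section~\ref{ca} fixes the notation for CA and group shifts. Section~\ref{abel} contains the abelianization theorem. Section~\ref{surj} treats surjective GCA and the consequences for decidability. Section~\ref{shifts} constructs the two group shifts, and Section~\ref{concl} lists open questions.

\section{Preliminary results on groups}\label{groups}

We write $e$ for the identity of a group $G$, $\Z_G$ for its center and $G'$ for its commutator subgroup. The notation $x\equiv y$ means that $xy^{-1}$ is central. If two homomorphisms $f,g$ into $G$ satisfy $f(x)\equiv g(x)$ for all $x$, then $x\mapsto f(x)g(x)^{-1}$ is a homomorphism into $\Z_G$.

We use the Krull--Remak--Schmidt theorem in the following form~\cite[3.3.8]{Rob}. Given two decompositions of a finite group as a direct product of indecomposable subgroups, there is an automorphism $\chi\equiv\id$ that carries the factors of the first onto the factors of the second.

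A finite group is \emph{purely non-abelian} if it has no non-trivial abelian direct factor. By the theorem just quoted, a direct product of purely non-abelian groups is purely non-abelian. The next lemma is a form of an observation of Adney and Yen~\cite{AY}.

\begin{lemma}\label{nil}
If $N$ is purely non-abelian, there is $k$ such that every composition of $k$ homomorphisms $N\to\Z_N$ is trivial.
\end{lemma}
\begin{proof}
These homomorphisms form a finite semigroup $S$. An idempotent $\varphi\in S$ gives $N=\Ker(\varphi)\times\Imma(\varphi)$ with $\Imma(\varphi)$ abelian, so it is trivial. Hence every element of $S$ has a trivial power. In a composition of more than $|S|$ factors two initial segments coincide, say $\varphi=\varphi\psi$. Then $\varphi=\varphi\psi^j$ for all $j$, so $\varphi$ is trivial.
\end{proof}

The second lemma provides the abelian operations used throughout the paper.

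\begin{lemma}\label{law}
Let $C$ be an abelian subgroup of a finite group $G$. There is an abelian group operation $\boxplus$ on the set $G$ such that:\\
$(1)$ $c\boxplus x=cx$ for all $c\in C$ and $x\in G$;\\
$(2)$ every homomorphism from $G$ to an abelian group is also a homomorphism from $(G,\boxplus)$.
\end{lemma}
\begin{proof}
Let $p:G\to G/G'$ be the projection and $C_0=C\cap G'$. Thus $C$ is an abelian extension of $p(C)$ by $C_0$. Since $\Ext^2_\ZZ$ vanishes, the restriction $\Ext_\ZZ(G/G',C_0)\to\Ext_\ZZ(p(C),C_0)$ is onto. So there are an abelian group $E\geq C$ and a surjection $E\to G/G'$ which extends $p|_C$ and has kernel $C_0$. Put $r=|G'|/|C_0|$ and $E^+=E\times\ZZ/r\ZZ$, and let $p^+:E^+\to G/G'$ be the induced map.

The group $C$ acts freely on $G$ and on $E^+$. The maps $p$ and $p^+$ are equivariant, and all their fibers have size $|G'|$. Choose a point $y$ in each coset of $p(C)$, with $y=p(e)$ in the trivial coset. In both $G$ and $E^+$, the $C$-orbits above this coset correspond to the $C_0$-orbits in the fiber above $y$, and there are $r$ of them. Match representatives of these orbits inside the two fibers, matching $e$ with $0$, and extend equivariantly. We get a $C$-equivariant bijection $G\to E^+$ that carries $p$ to $p^+$. Transport the addition of $E^+$ to $G$. Then $(1)$ holds by equivariance, and $(2)$ holds because $p$ is additive.
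\end{proof}

We say that such an operation is \emph{adapted} to $C$.

\section{About CA, GCA and group shifts}\label{ca}

\subsection{CA}
Fix $D\geq1$. For a finite set $G$, the \emph{full shift} $G^\zd$ has the product topology and the shifts $\sigma^w(c)_v=c_{v+w}$. A \emph{subshift} is a closed shift-invariant subset. A \emph{block code} is a continuous shift-commuting map between subshifts, or equivalently a map given by a local rule. Two subshifts are \emph{conjugate} if there is a bijective block code between them. A subshift is \emph{mixing} if, for all non-empty open $U,U'$, the set $\sigma^w(U)$ meets $U'$ for all but finitely many $w$.

A CA on $G$ is a block code $\F:G^\zd\to G^\zd$. Injective CA are bijective. Two CA $\F_1,\F_2$ are \emph{topologically conjugate} if $\Psi\F_1=\F_2\Psi$ for a homeomorphism $\Psi$, and \emph{strongly conjugate} if $\Psi$ can be chosen to be a block code. Equicontinuity, transitivity and the topological entropy $\entropy$ are defined as in~\cite{CDM}.

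\subsection{GCA}
If $G$ is a group, a GCA is a CA which is an endomorphism of $G^\zd$. It is \emph{additive} if $G$ is abelian. Every GCA has the form
\[
\F(c)_v=\prod_{w\in W}h_w(c_{v+w}),
\]
where $W\subseteq\zd$ is finite and the $h_w\in\End(G)$ have pairwise commuting images~\cite{DFM}.

For a word $\omega=w_1\cdots w_n$ over $W$, put $h_\omega=h_{w_1}\circ\cdots\circ h_{w_n}$ and $s(\omega)=w_1+\cdots+w_n$. We call $h_\omega(G)$ the \emph{image of $\omega$}. Distinct words of the same length have commuting images, as one sees at the first letter where they differ. By induction,
\begin{equation}\label{iterate}
\F^n(c)_v=\prod_{\omega\in W^n}h_\omega(c_{v+s(\omega)}).
\end{equation}
A homomorphism of finite groups and its cellwise action on configurations are denoted by the same symbol.

\begin{lemma}\label{unit}
Let $N$ be purely non-abelian. Every GCA $\theta\equiv\id$ on $N$ is bijective. In particular, every endomorphism $\theta\equiv\id$ of $N$ is an automorphism.
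\end{lemma}
\begin{proof}
Write $\theta(c)=c\,\zeta(c)$, where $\zeta$ is a GCA with values in $\Z_N^\zd$. By~\eqref{iterate} and Lemma~\ref{nil}, some iterate of $\zeta$ is trivial. If $\theta(c)=e$, then $c=\zeta(c)^{-1}=\zeta^2(c)=\cdots=e$. So $\theta$ is injective.
\end{proof}

\subsection{Group shifts}
A \emph{group shift} is a subshift which is a subgroup of $G^\zd$ for some finite group $G$.

\begin{remark}\label{recode}
Every subshift $X$ with a group operation given by a block code is conjugate to a group shift. Indeed, $X$ is a profinite group, so it has an open normal subgroup $U$ whose elements agree with the identity at the origin. The map $x\mapsto(\sigma^v(x)U)_v$ embeds $X$ into $(X/U)^\zd$.
\end{remark}

\section{Abelianization of GCA}\label{abel}

In this section $\F$ is any GCA on a finite group $G$. We put
\[
\ell=|\End(G)|\qquad\text{and}\qquad m=\ell\,!\,.
\]
We first show that the non-abelian terms of~\eqref{iterate} follow finitely many eventually periodic paths.

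\begin{definition}
A word over $W$ is \emph{essential} if its image is non-abelian. We denote by $\Sigma$ the set of one-sided infinite words whose prefixes are all essential, and by $\Sigma_0$ the set of periodic words in $\Sigma$.
\end{definition}

Prefixes and suffixes of essential words are essential. In particular, $\Sigma$ is closed under deleting the first letter.

\begin{lemma}\label{words}
Every essential word of length at least $\ell$ is a prefix of exactly one $\xi\in\Sigma$. Every $\xi\in\Sigma$ has the form $\pi\rho\rho\rho\cdots$, with $|\pi\rho|\leq\ell$ and $h_{\pi\rho}=h_\pi$. In particular, $\Sigma$ is finite.
\end{lemma}
\begin{proof}
Let $\omega$ be essential and $|\omega|\geq\ell$. Two of its prefixes of lengths $0,\dots,\ell$ define the same endomorphism. Call them $\pi$ and $\pi\rho$, and let $\xi=\pi\rho\rho\cdots$. We have $h_{\pi\rho^j}=h_\pi$ for all $j$, and the images of successive prefixes decrease. So every prefix of $\xi$ of length at least $|\pi|$ has image $h_\pi(G)$, and $\xi\in\Sigma$.

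Suppose that a word begins with $\pi$ and is not a prefix of $\xi$. Its image lies in $h_\pi(G)$. It also commutes with the image of the prefix of $\xi$ of the same length, which is $h_\pi(G)$. Thus it is abelian. Hence every essential word beginning with $\pi$ is a prefix of $\xi$, and all the assertions follow.
\end{proof}

For $\xi\in\Sigma$, let $\omega$ be its prefix of length $m$ and write $\xi=\omega\xi^+$. Put $g_\xi=h_\omega$ and $s_\xi=s(\omega)$. Since $|\pi|\leq m$ and $|\rho|$ divides $m$, Lemma~\ref{words} gives
\begin{equation}\label{absorb}
\xi^+\in\Sigma_0\qquad\text{and}\qquad g_\xi\circ g_{\xi^+}=g_\xi .
\end{equation}
The groups $g_\xi(G)$ commute pairwise. For $\eta\in\Sigma_0$ we have $\eta^+=\eta$, so $g_\eta$ is idempotent.

For $\eta\in\Sigma_0$, write $g_\eta(G)=N_\eta\times C_\eta$, with $N_\eta$ purely non-abelian and $C_\eta$ abelian. Let $\varepsilon_\eta:G\to N_\eta$ be $g_\eta$ followed by the projection. It is the identity on $N_\eta$. Define
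\[
N=\prod_{\eta\in\Sigma_0}N_\eta,\qquad \varepsilon=(\varepsilon_\eta)_\eta:G\to N,\qquad K=\Ker(\varepsilon),
\]
where the product is external. Let $\tau$ be the product of shifts on $N^\zd$ given by $\tau(n)_{v,\eta}=n_{v+s_\eta,\eta}$. Finally, let $H$ be the subgroup generated by the images of all words of length $m$, and put $B=\Z_H$.

\begin{proposition}\label{normal}
We have $|K|\,|N|=|G|$, and $\F^m$ is strongly conjugate to a CA on $K\times N$ of the form
\[
T(k,n)=\big(\gamma_0(k,n),\ \gamma_1(k,n)\,\tau(n)\big).
\]
Here $\gamma_0$ and $\gamma_1$ are block codes and homomorphisms from $(K\times N)^\zd$ to $(B\cap K)^\zd$ and $\Z_N^\zd$, respectively.
\end{proposition}
\begin{proof}
Define a homomorphism $J:N^\zd\to H^\zd$ by
\[
J(n)_v=\prod_{\xi\in\Sigma}g_\xi\big(n_{v+s_\xi-s_{\xi^+},\,\xi^+}\big).
\]
The center of the image of any word of length $m$ lies in $B$. Thus $B$ contains the images of the inessential words of length $m$. By~\eqref{absorb}, it also contains $g_\xi(C_{\xi^+})$ and $g_\xi(\Z_{N_{\xi^+}})$. Therefore $J$ maps $\Z_N^\zd$ into $B^\zd$, and~\eqref{iterate} and~\eqref{absorb} give
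\begin{equation}\label{split}
\F^m(c)=\alpha(c)\,J(\tau(\varepsilon(c)))
\end{equation}
for a homomorphism $\alpha:G^\zd\to B^\zd$.

If $x\in G$ commutes with $N_\eta$, then so does $\varepsilon_\eta(x)$, which is therefore central in $N_\eta$. This applies to the elements of $B$, and to those of $g_\xi(G)$ for $\xi\neq\eta$. Hence $\varepsilon(B)\subseteq\Z_N$, and $\theta=\varepsilon\circ J$ satisfies $\theta(n)=n\,\zeta(n)$ for a homomorphism $\zeta$ into $\Z_N^\zd$. By Lemma~\ref{unit}, $\theta$ is bijective. So $\varepsilon$ is onto, and
\[
\Psi:(K\times N)^\zd\to G^\zd,\qquad \Psi(k,n)=k\,J(n),
\]
is a bijective block code. Its inverse sends $c$ to the pair with $n=\theta^{-1}(\varepsilon(c))$ and $k=cJ(n)^{-1}$.

By~\eqref{split},
\[
\F^m(\Psi(k,n))=\beta(k,n)\,J(\tau(n)),\quad\text{where}\quad
\beta(k,n)=\alpha(k)\,\alpha(J(n))\,J(\tau(\zeta(n))).
\]
The map $\beta$ is a homomorphism from $(K\times N)^\zd$ to $B^\zd$. For $b\in B^\zd$, put
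\[
\nu(b)=\theta^{-1}(\varepsilon(b))\in\Z_N^\zd,\qquad
\kappa(b)=b\,J(\nu(b))^{-1}\in(B\cap K)^\zd .
\]
Both maps are homomorphisms, and $b\,J(\tau(n))=\Psi(\kappa(b),\nu(b)\tau(n))$. We take $\gamma_0=\kappa\circ\beta$ and $\gamma_1=\nu\circ\beta$.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be a GCA on a finite group $G$, in any dimension, and let $m=|\End(G)|!$. Then $\F^m$ is strongly conjugate to an additive CA on an abelian group of order $|G|$. The additive CA and the conjugacy can be computed from the local rule of $\F$.
\end{theorem}
\begin{proof}
By Lemma~\ref{law}, give $K$ an operation adapted to $B\cap K$, and give each $N_\eta$ an operation adapted to its center. Let $\boxplus$ be the product operation on $K\times N$. We check that the CA $T$ of Proposition~\ref{normal} is additive for $\boxplus$.

By Lemma~\ref{law}(1), $(B\cap K)\times\Z_N$ is a subgroup on which the two operations agree. The local rule of $(\gamma_0,\gamma_1)$ is a product of homomorphisms from $K$ and the $N_\eta$ into this abelian group. By Lemma~\ref{law}(2), it is additive. The map $\tau$ is additive because it only shifts each track. Finally, Lemma~\ref{law}(1) gives
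\[
T(k,n)=(\gamma_0(k,n),\gamma_1(k,n))\boxplus(e,\tau(n)).
\]
All the choices were made among finitely many objects, and the inverse of a bijective CA is computable.
\end{proof}

The following example shows that $\F^m$ cannot be replaced by $\F$.

\begin{example}\label{s3}
Let $G$ be the symmetric group on three letters, and let $\F$ conjugate every cell by a fixed $3$-cycle. Then $\F$ has order $3$. A strong conjugacy preserves the number of constant configurations, so an additive model of $\F$ would have alphabet $\ZZ/6\ZZ$. It would be a unit of order $3$ in a ring of Laurent polynomials over $\FF_2\times\FF_3$. The only units of finite order in this ring are $\pm1$.
\end{example}

\section{An explicit form for surjective GCA}\label{surj}

Fix, independently of any automaton, a decomposition
\[
G=A\times R,\qquad R=R_1\times\cdots\times R_t,
\]
with $A$ abelian and each $R_i$ indecomposable and non-abelian.

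\begin{definition}
A GCA $\M$ on $G$ is \emph{monomial} if its $A$-component is trivial and
\[
\M(c)_{v,\pi(i)}=\varphi_i(c_{v+w_i,\,i})
\]
for a permutation $\pi$ of $\{1,\dots,t\}$, vectors $w_i\in\zd$ and isomorphisms $\varphi_i:R_i\to R_{\pi(i)}$. The \emph{displacement} of a cycle $O$ of $\pi$ is $d_O=\sum_{i\in O}w_i$. We write $r_O$ for the common order of the groups $R_i$, $i\in O$.
\end{definition}

The $\varphi_i$ together form an automorphism of $R$, whose order divides $m$. So $\M^m$ simply shifts the tracks of each cycle $O$ by $(m/|O|)\,d_O$.

\begin{theorem}\label{form}
Every surjective GCA on $G$ has the form $\F(c)=\gamma(c)\,\M(c)$, where $\M$ is monomial and $\gamma$ is a GCA with values in $\Z_G^\zd$.
\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{abel}. By surjectivity, the images of the words of any given length generate $G$. Hence inessential words have central images, $h_w(\Z_G)\subseteq\Z_G$ for all $w$, and $B=\Z_G$. The CA $T$ is surjective too, so $K=B\cap K$ is central.

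The groups $N_\eta$ commute, so their inclusions define a homomorphism $\iota:N\to G$. As in the proof of Proposition~\ref{normal}, $\varepsilon\circ\iota\equiv\id$, so $\varepsilon\circ\iota$ is an automorphism. We may therefore write $G=K\times N$. Modulo the center, $\varepsilon$ is the projection onto $N$, and $\varepsilon\circ J\equiv\id$ gives $J(n)\equiv n$. Thus~\eqref{split} becomes $\F^m(k,n)\equiv\tau(n)$.

On constant configurations $\F$ acts as the endomorphism $h=\prod_w h_w$, so $h^m\equiv\id$. Let $\Theta\in\End(G)$ be the identity on $K$ and, on $N$, the map $h$ followed by the projection onto $N$. Then $\Theta\equiv h$, and both maps preserve the center, so $\Theta^m\equiv\id$. By Lemma~\ref{unit} applied to $N$, $\Theta$ is an automorphism.

If some $\xi\in\Sigma$ were not periodic, $g_\xi(G)$ would commute with $K$ and with every $N_\eta$. It would then be central, which is impossible. Hence $\Sigma=\Sigma_0$. Fix $\eta\in\Sigma_0$. If $h_w(N_\eta)$ is not central, then $h_w\circ g_\eta$ has non-abelian image, and Lemma~\ref{words} gives $w\eta\in\Sigma$. At most one letter $w$ makes $w\eta$ periodic. So, on $N_\eta\Z_G$, one of the $h_w$ agrees with $\Theta$ modulo the center, and all the others have central values.

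We now apply the Krull--Remak--Schmidt theorem twice. First, each $R_i$ lies in some $N_\eta\Z_G$; let $w_i$ be the corresponding letter. Second, there are an automorphism $\chi\equiv\id$ and a permutation $\pi$ with $\chi(\Theta(R_i))=R_{\pi(i)}$. Let $\varphi_i$ be the restriction of $\chi\circ\Theta$ to $R_i$. The resulting monomial GCA satisfies $\M\equiv\F$, as required.
\end{proof}

\begin{theorem}\label{noiterate}
Let $G$ be a finite group.\\
$(1)$ There is an abelian group operation $\boxplus$ on the set $G$ such that, for every surjective GCA $\F$ on $G$ in every dimension, $\F^m$ is additive on $(G,\boxplus)$.\\
$(2)$ Every transitive GCA on $G$ is topologically conjugate to an additive CA of the same dimension.
\end{theorem}
\begin{proof}
$(1)$ Keep the operation of $A$ and give each $R_i$ an operation adapted to its center. Both $\F$ and $\M$ preserve $\Z_G^\zd$, so $\F^m=\gamma'\M^m$ for a GCA $\gamma'$ with central values. As in Theorem~\ref{main}, $\F^m=\gamma'\boxplus\M^m$ is additive.

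$(2)$ A transitive GCA $\F$ is surjective. If $d_O=0$ and $i\in O$, then $\F^m$ induces the identity on the infinite space $(R_i/\Z_{R_i})^\zd$, so $\F$ has no dense orbit. Thus all displacements are non-zero.

Choose $L$ such that the order of every $d_O$ in $(\ZZ/L\ZZ)^D$ is a multiple of $m$. Consider the permutation
\[
(v,i)\mapsto(v-w_i,\pi(i))
\]
of $(\ZZ/L\ZZ)^D\times\{1,\dots,t\}$. Each of its cycles runs around a cycle of $\pi$ a number of times divisible by $m$. Hence the composition of the $\varphi_i$ along it is the identity.

At one point $(v,i)$ of each cycle, choose an operation on $R_i$ adapted to the center, and transport it along the cycle by the $\varphi_i$. Every pair now carries an operation adapted to the center. Together with the operation of $A$, these define an abelian operation on $G^\zd$ which is invariant under $L\zd$. The map $\M$ is additive by construction, and $\gamma$ and $\F=\gamma\boxplus\M$ are additive by Lemma~\ref{law}. Grouping the cells into cubes of side $L$ turns $\F$ into an additive CA.
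\end{proof}

\subsection{Decidability of dynamical properties}

Theorem~\ref{main} immediately gives a general transfer principle.

\begin{corollary}\label{transfer}
Fix $D$. Let $P$ be a property invariant under strong conjugacy, such that for all $n\geq1$ a GCA $\F$ has $P$ if and only if $\F^n$ does. If $P$ is decidable for additive CA, it is decidable for all GCA. Likewise, a strong conjugacy invariant $I$ with $I(\F^n)=nI(\F)$ is computable for all GCA if it is computable for additive CA.
\end{corollary}

For the usual properties, decidability on GCA is already known~\cite{BK,CDM,CDMexp,CDMtr,CDMst,CDKM}. Corollary~\ref{transfer} removes the need for a separate non-abelian argument for each property. The exponent $m$ is large, but the following criteria do not involve it.

Let $\F_A$ be the additive CA on $A$ obtained by restricting $\F$ to $A^\zd$ and projecting the result onto $A^\zd$. If $A$ is trivial, $\F_A$ counts as injective, equicontinuous and transitive.

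\begin{corollary}\label{criteria}
Let $\F=\gamma\M$ be a surjective one-dimensional GCA. Then:\\
$(1)$ $\F$ is injective if and only if $\F_A$ is injective;\\
$(2)$ $\F$ is equicontinuous if and only if $\F_A$ is equicontinuous and every $d_O$ is zero;\\
$(3)$ $\F$ is transitive if and only if $\F_A$ is transitive and every $d_O$ is non-zero;\\
$(4)$ $\entropy(\F)=\entropy(\F_A)+\sum_O|d_O|\log r_O$.
\end{corollary}
\begin{proof}
We use the following known facts. Given an invariant normal subgroup, a GCA is surjective, injective or equicontinuous if and only if the GCA induced on the subgroup and on the quotient both are, and their entropies add~\cite{CDM}. Transitive GCA are topologically mixing~\cite{CDM}. An additive CA $\mathcal L$ is transitive if and only if $\mathcal L$ and all $\mathcal L^n-\id$, $n\geq1$, are surjective~\cite{DFGM}.

Let $\F_0=\F_A\times\M|_{R^\zd}$. Since $\M^m$ is a product of shifts on $R^\zd$, the four statements hold for $\F_0$. We compare $\F$ with $\F_0$. They agree on $G/\Z_G$. On $\Z_G=A\times\Z_R$, the coefficients of the local rule of $\F-\F_0$ are sums of restrictions of two types of homomorphisms:
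\begin{itemize}
\item[I.] homomorphisms $G\to\Z_G$ trivial on $A$;
\item[II.] homomorphisms $G\to\Z_R$ trivial on $R$.
\end{itemize}
Consider the subring of $\End(\Z_G)$ generated by these maps and by the coefficients of $\F_0$. Let $\mathcal I$ be its ideal generated by types I and II.

In a non-zero product of generators, any two factors of type II are separated by one of type I. Cut the product at its factors of type I, each of which factors through the projection onto $R$. The pieces between consecutive cuts extend to homomorphisms $R\to\Z_R$. By Lemma~\ref{nil}, $\mathcal I$ is nilpotent. Therefore
\[
G\geq\Z_G\geq\mathcal I\,\Z_G\geq\mathcal I^2\Z_G\geq\cdots\geq\{e\}
\]
is a finite chain of normal subgroups invariant under $\F$ and $\F_0$. The two automata induce the same GCA on each successive quotient. This proves $(1)$, $(2)$ and $(4)$, and shows that $\F_0$ is surjective.

The terms of the chain are also subgroups of $(G,\boxplus)$, with the same cosets. So the additive CA $\F^{mn}-\id$ is surjective if and only if $\F_0^{mn}-\id$ is. This proves $(3)$.
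\end{proof}

\section{Group shifts with no abelian model}\label{shifts}

If a subshift $X$ is conjugate to an abelian group shift, then there is a block code $\boxplus:X\times X\to X$ which is commutative and has a neutral element. We construct group shifts on which no such operation exists. On them, even the identity map has no abelian model.

\subsection{A mixing example in dimension two}

We work over $\FF_2$. Let $u$ and $v$ be the horizontal and vertical shifts of $\FF_2^{\ZZ^2}$, and let a dot denote the cellwise product. Put
\[
Q=u+v+v^2,\qquad Q^*=u^{-1}+v^{-1}+v^{-2},\qquad P=Q+Q^*,
\]
and define
\begin{align*}
V&=\{a\in\FF_2^{\ZZ^2}:\ Pa=0\},\\
X&=\{(a,z_1,z_2):\ a\in V,\ (1+u)z_1+(1+v)z_2=a\cdot Qa\}.
\end{align*}
The projection $p:X\to V$ is onto, since we can take $z_2=0$ and solve for $z_1$ row by row.

For $a,a'\in V$ we have $Qa=Q^*a$, and therefore
\[
a\cdot Qa'+a'\cdot Qa=\sum_{w\in\{u,v,v^2\}}(1+w)(w^{-1}a\cdot a')=(1+u)\beta_1+(1+v)\beta_2,
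\]
where
\[
\beta_1(a,a')=u^{-1}a\cdot a',\qquad \beta_2(a,a')=v^{-1}a\cdot a'+(1+v)(v^{-2}a\cdot a').
\]
Write $z=(z_1,z_2)$ and $\beta=(\beta_1,\beta_2)$. Then $X$ is closed under
\[
(a,z)(a',z')=(a+a',\ z+z'+\beta(a,a')).
\]
This is a group operation because $\beta$ is bilinear. By Remark~\ref{recode}, $X$ is conjugate to a group shift.

For $D\geq2$, let $X_D=X^{\ZZ^{D-2}}$ and $V_D=V^{\ZZ^{D-2}}$ be the $D$-dimensional subshifts made of independent layers. The next lemma is a rigidity statement of the kind proved in~\cite{KS,BhS}. We give a direct proof.

\begin{lemma}\label{rigid}
The subshift $V$ is mixing, and every block code $V_D\times V_D\to V_D$ is affine.
\end{lemma}
\begin{proof}
We have $uP=u^2+gu+1$, where $g\in\FF_2[v^{\pm1}]$ has four terms. A proper factorization over $\overline{\FF}_2$ would give $g=c+c^{-1}$ for a unit $c$ of $\overline{\FF}_2[v^{\pm1}]$, and such a sum has at most two terms. So $P$ is absolutely irreducible. Let $\Gamma$ be its zero set in the group $(\overline{\FF}_2^{\,\times})^2$.

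The character module of $V$ is the domain $M=\FF_2[u^{\pm1},v^{\pm1}]/(P)$. The Newton polygon of $P$ is not a segment, so distinct monomials are distinct in $M$. Hence no non-trivial shift fixes a non-zero character, and $V$ is mixing~\cite[Theorem~1.6]{Sch}.

Let $\phi:V_D\times V_D\to\FF_2$ be the value of a block code at the origin. Then $P\phi=0$, where shifts act on functions by composition. The continuous linear forms on $V_D\times V_D$ form a direct sum $E$ of copies of $M$, and $\phi$ is a polynomial in these forms. The polynomial functions of degree at most $k$, modulo those of smaller degree, form the exterior power $\Lambda^kE$. This embeds equivariantly into $E^{\otimes k}$, which is a direct sum of copies of $M^{\otimes k}$.

The ring $M^{\otimes k}$ is the coordinate ring of $\Gamma^k$, so it is a domain. On it, $P$ acts as multiplication by the function $(y_1,\dots,y_k)\mapsto P(y_1\cdots y_k)$. We claim that this function is non-zero for $k\geq2$. If translation by $(\lambda,\mu)$ maps $\Gamma$ into itself, then $P(\lambda u,\mu v)$ is a scalar multiple of $P$. Comparing the coefficients of $u$, $v$ and $v^2$ gives $\lambda=\mu=1$. So if the function vanished, we would have $y_2\cdots y_k=(1,1)$ for all $y_2,\dots,y_k\in\Gamma$, which is absurd.

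Thus $P$ acts injectively on $\Lambda^kE$ for $k\geq2$, and $\phi$ has degree at most one.
\end{proof}

\begin{theorem}\label{dim2}
For every $D\geq2$ there is a mixing $D$-dimensional group shift which is not conjugate to any abelian group shift.
\end{theorem}
\begin{proof}
We take $X_D$. On a rectangle or on the whole plane, the solutions of $(1+u)z_1+(1+v)z_2=0$ are the pairs $\partial f=((1+v)f,(1+u)f)$.

To see that $X$ is mixing, take two points of $X$ and two distant boxes of a given size. By Lemma~\ref{rigid}, some $a\in V$ agrees with the projection of the first point around the first box, and with that of the second point around the second box. Lift $a$ to $X$. On each box, the $z$-component of the lift differs from the desired one by some $\partial f$. A single global $f$ corrects both boxes. So $X$ is mixing, and so is $X_D$.

Suppose that $\boxplus$ is a commutative block code on $X_D$ with a neutral element. The neutral element is unique, hence constant. A constant point of $X$ satisfies $a\cdot Qa=0$. Since $Q$ has three terms,
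\begin{equation}\label{constant}
p(x)=0\quad\text{for every constant }x\in X_D.
\end{equation}

If we add $\partial f$ to one layer of $x$ or $x'$, with $f$ finitely supported, then $p(x\boxplus x')$ changes in finitely many cells. It does not change at all, because $V_D$ contains no non-zero finitely supported configuration. By continuity, $p(x\boxplus x')$ depends only on $p(x)$ and $p(x')$. The induced operation on $V_D$ is a block code, with neutral element $0$ by~\eqref{constant}. It is affine by Lemma~\ref{rigid}, so
\[
p(x\boxplus x')=p(x)+p(x').
\]

Let $a_{(i,j)}=i\bmod2$. Then $Pa=0$ and $Qa=1+a$, so $a\cdot Qa=0$. Let $x\in X_D$ have all its layers equal to $(a,0,0)$, and put $y=x\boxplus ux$. Since $u^2x=x$ and $\boxplus$ is commutative, $uy=y$. The other coordinate shifts fix $x$, hence $y$. So $y$ is constant. But $p(y)=a+ua$ is the all-one configuration, contradicting~\eqref{constant}.
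\end{proof}

\subsection{An example that survives rescaling}

The last proof uses points of period two, so it says nothing about the action of a small sublattice. We now give an obstruction which does. It is a lattice version of the fact that topological abelian groups have trivial Postnikov invariants~\cite{DT}. Homotopy invariants of subshifts go back to~\cite{GP,Piv}. The equation and the group law below are familiar in topology, and appear in the supercohomology of Gu and Wen~\cite{GW}. We use standard facts on simplicial cohomology from~\cite{Hat}.

Let $\mathcal T$ be the triangulation of $\RR^D$ whose simplices are the chains $v_0<\cdots<v_k$ in $\zd$, for the coordinatewise order, with $v_k-v_0\in\{0,1\}^D$. Cochains have coefficients in $\FF_2$. We view them as configurations by storing each simplex at its least vertex. Define
\[
Y=\{(a,b)\in C^2(\mathcal T)\times C^3(\mathcal T):\ \delta a=0,\ \delta b=a\cup a\}.
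\]
Steenrod's product $\cup_1$ is bilinear, is computed within each ordered simplex, and satisfies $\delta(a\cup_1a')=a\cup a'+a'\cup a$ for cocycles~\cite{Ste}. Hence
\[
(a,b)(a',b')=(a+a',\ b+b'+a\cup_1a')
\]
is a group operation on $Y$, and $Y$ is conjugate to a group shift. Since $\RR^D$ is contractible, the block code $(c,c')\mapsto(\delta c,\ c\cup\delta c+\delta c')$ maps the full shift $C^1(\mathcal T)\times C^2(\mathcal T)$ onto $Y$.

\begin{theorem}\label{dim4}
For every $D\geq4$ there is a $D$-dimensional group shift which is a factor of a full shift and has the following property. For no subgroup $\Lambda\leq\zd$ of finite index is its $\Lambda$-action conjugate to the $\Lambda$-action of an abelian group shift.
\end{theorem}
\begin{proof}
Suppose that $Y$ has a continuous, $\Lambda$-equivariant, commutative operation $\boxplus$ with a neutral element. That element is fixed by $\Lambda$. After a translation of the group $Y$, we may assume that it is $0$. There is $r$ such that the value of $x\boxplus x'$ on a simplex depends only on the values of $x$ and $x'$ within distance $r$. We will use $\boxplus$ to build a non-zero class in $H^2(\mathbb{CP}^2;\FF_2)$ with square zero. No such class exists.

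\emph{Points of $Y$ from colorings.} Let $S$ be the boundary of the tetrahedron with vertices $0,1,2,3$. Compute its cohomology with ordered tuples of vertices lying in a common simplex, using cochains that vanish when two consecutive entries are equal. Choose a $2$-cocycle $a_0$ generating $H^2(S)$. Since $H^4(S)=0$, there is $b_0$ with $\delta b_0=a_0\cup a_0$. Every simplicial map $\phi:\mathcal T\to S$ gives a point $(\phi^*a_0,\phi^*b_0)\in Y$, which vanishes where $\phi$ is constant.

\emph{Folding $S\times S$.} Triangulate $S\times S$ by the barycentric subdivision of its product cell structure. Label each vertex by the dimension of its cell. The swap $\iota$ of the two factors is simplicial and preserves labels. For a large integer $L$, let
\[
\Delta=\{y\in\RR^D:\ L\geq y_1\geq\cdots\geq y_4\geq0,\ y_i=0\text{ for }i>4\}.
\]
This $4$-simplex and its faces are subcomplexes of $\mathcal T$. Sending each vertex with label $i$ to the $i$-th vertex of $\Delta$ defines a map $f:S\times S\to\Delta$. It is affine and injective on each simplex, and $f\circ\iota=f$.

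Pulling back $\mathcal T$ by $f$ gives a fine triangulation of $S\times S$ with ordered simplices. The swap preserves the orders, and fixes pointwise every simplex that it maps to itself. So the quotient by $\iota$ is a $\Delta$-complex. It is the symmetric square of the $2$-sphere, which is $\mathbb{CP}^2$.

\emph{One point of $Y$ for each large simplex.} Let $\lambda_0,\dots,\lambda_4$ be the barycentric coordinates of $\Delta$, viewed as affine functions of $y_1,\dots,y_4$. Let $\varrho(y)\in\Delta$ have barycentric coordinates proportional to $\max(\lambda_i(y)-\frac1{10},0)$. The map $\varrho:\RR^D\to\Delta$ is Lipschitz, uniformly in $L$. It sends every point within distance $L/20$ of a face into that face.

For each $4$-simplex $t$ of the coarse triangulation of $S\times S$, define
\[
g_t=\mathrm{pr}_1\circ(f|_t)^{-1}\circ\varrho:\ \RR^D\to S.
\]
For $v\in\zd$, let $\phi_t(v)$ be the vertex of $S$ with the largest barycentric coordinate at $g_t(v)$, taking the least one in case of a tie. The map $g_t$ varies by $O(1/L)$ on each simplex of $\mathcal T$. So, for large $L$, $\phi_t$ is a simplicial approximation of $g_t$. Let $x_t\in Y$ be the associated point.

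If $t$ and $t'$ share a face $s$, then $g_t=g_{t'}$ within distance $L/20$ of $f(s)$. For large $L$, the points $x_t$ and $x_{t'}$ therefore agree within distance $r$ of $f(s)$.

\emph{The contradiction.} Put $y_t=x_t\boxplus x_{\iota t}$. If $t$ and $t'$ share the face $s$, then $y_t$ and $y_{t'}$ agree on $f(s)$. So the $y_t$ pull back to a single pair of cochains $(a,b)$ on the fine triangulation of $S\times S$, with $\delta a=0$ and $\delta b=a\cup a$. By commutativity, $y_t=y_{\iota t}$. Hence $(a,b)$ descends to $\mathbb{CP}^2$, where the class of $a$ has square zero.

It remains to see that this class is non-zero. Let $s$ be a coarse simplex of $S\times\{0\}$, and let $t$ contain it. Near $f(s)$ the map $g_{\iota t}$ is constant, so $x_{\iota t}$ vanishes there and $y_t=x_t$ on $f(s)$. The maps $g_t\circ f$ glue to a map $S\times\{0\}\to S$, which is homotopic to $\mathrm{pr}_1$ because $\varrho$ preserves each face of $\Delta$. The restriction of $a$ to $S\times\{0\}$ is the pullback of $a_0$ by a simplicial approximation of this map. It therefore generates $H^2(S\times\{0\})$, and the class of $a$ in $\mathbb{CP}^2$ is non-zero.
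\end{proof}

\section{Conclusion and further work}\label{concl}

On full shifts, non-abelian groups produce no new cellular dynamics up to an iterate, and none at all among transitive automata up to topological conjugacy. On group shifts they do produce new systems, starting exactly from dimension two in the mixing case. We have not settled the following two questions.

\begin{question}
Is every GCA, transitive or not, topologically conjugate to an additive CA?
\end{question}

Example~\ref{s3} only rules out conjugacies that commute with all shifts.

\begin{question}
In dimensions two and three, does every group shift become conjugate to an abelian one on a suitable sublattice of finite index?
\end{question}

The answer is positive in dimension one by~\cite{Kit}, and negative from dimension four by Theorem~\ref{dim4}.

\end{document}
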